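# The exact size of connected matchings in planar point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line matching is connected if the union of its segments is connected. Aichholzer, Cabello, Mészáros, Schnider and Soukup showed that any $n$ points in general position in the plane have a connected matching with at least $(5n+1)/27$ edges, and asked for the optimal bound. We prove that it is exactly $\lceil (n-1)/3\rceil$ for every $n\ge2$. We also settle their colored question asymptotically. For balanced colorings the answer is $n/4-O(\sqrt n)$ with two or three colors, and $n/3-O(\sqrt n)$ with four or more.

## 1. Introduction

Throughout, $P$ is a set of $n$ points in the plane in general position, meaning that no three are collinear. A *matching* is a set of segments with endpoints in $P$, no two sharing an endpoint. It is *connected* if the union of its segments is connected. Let $f(n)$ be the largest integer such that every such $P$ has a connected matching with $f(n)$ segments.

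A $c$-coloring of $P$ is *balanced* if the sizes of the color classes differ by at most one. A segment is *polychromatic* if its endpoints have different colors. Let $g(n,c)$ be the largest integer such that every $P$ with a balanced $c$-coloring has a connected matching with $g(n,c)$ polychromatic segments.

### Previous results

These functions were introduced by Aichholzer, Cabello, Mészáros, Schnider and Soukup [2], who asked for their values. Their main theorem is the lower bound in

$$\frac{5n+1}{27}\le f(n)\le\left\lceil\frac{n-1}{3}\right\rceil ,$$

together with an $O(n\log n)$-time algorithm attaining it. They also proved $g(n,2)\le\lceil (n-1)/4\rceil$ and, for large $n$,

$$g(n,c)\ge \frac{c-1}{9c}\,n-\frac13\quad(2\le c\le7),\qquad g(n,c)\ge\frac{c-3}{6c}\,n-\frac12\quad(c>7).$$

To my knowledge, these are the best previous bounds.

### New results

**Theorem 1.** For every $n\ge 2$,
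$$f(n)=\left\lceil\frac{n-1}{3}\right\rceil .$$
A connected matching of this size can be found in $O(n^2)$ time.

The running time of [2] can be kept at the cost of at most two segments.

**Theorem 2.** A connected matching with at least $\lfloor n/3\rfloor-1$ segments can be found in $O(n\log n)$ time.

**Theorem 3.** There is an absolute constant $C$ such that, for all $2\le c\le n$,

$$\frac n4-C\sqrt n\le g(n,c)\le\left\lceil\frac{n-1}{4}\right\rceil\qquad\text{if } c\in\{2,3\},$$

$$\frac n3-C\sqrt n\le g(n,c)\le\left\lceil\frac{n-1}{3}\right\rceil\qquad\text{if } c\ge4 .$$

All the lower bounds are new, as is the upper bound for $c=3$. Unlike the weaker colored bounds of [2], Theorem 3 does not come with a linear-time algorithm.

A point of $P$ is *extreme* if it is a vertex of $\operatorname{conv}P$. Running times are in the real RAM model.

## 2. Proof of Theorem 1

We use a separator lemma due to Ábrego and Fernández-Merchant [1], made algorithmic in [2, Section 3]. We include a proof of the case we need, following [2].

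**Lemma 4.** Let $k\ge2$ and $|P|=3k-1$. At least one of the following holds.

1. A line through two extreme points has at least $k-1$ points of $P$ strictly on each side.
2. There are extreme points $p,p'$ and a non-extreme point $q\in P$ such that the open convex cone bounded by the rays $qp$ and $qp'$ contains at least $k-1$ and at most $2k-3$ points of $P$.

Given $\operatorname{conv}P$, such a line or cone can be found in $O(k)$ time.

*Proof.* Let $p_0$ be extreme, and let $q_1,\dots,q_{3k-2}$ be the other points in angular order around $p_0$. If $q_j$ is extreme for some $k\le j\le 2k-1$, then the line $p_0q_j$ satisfies (1).

Otherwise, take the largest $a\le k-1$ and the smallest $b\ge2k$ for which $q_a$ and $q_b$ are extreme. These exist because $q_1$ and $q_{3k-2}$ are extreme. Put $p_1=q_a$ and $p_2=q_b$, so that $p_1p_2$ is a hull edge. Read indices modulo 3.

Let $c_i$ be the number of points strictly separated from $p_i$ by the line $p_{i+1}p_{i+2}$. Then $c_0=0$, $c_1=3k-2-b$ and $c_2=a-1$, so each $c_i\le k-2$. The number of points of $P$ inside the triangle $p_0p_1p_2$ is
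$$m=3k-4-c_0-c_1-c_2 .$$

For each $i$, order these $m$ points by angle around $p_{i+1}$, starting from the side $p_{i+1}p_{i+2}$. Mark those that are not among the first $2k-2-c_i$. The number marked for this $i$ is
$$\max\{0,\;k-2-c_{i+1}-c_{i+2}\}\le k-2-c_{i+1}.$$
Summing over $i$, at most $m-2$ points are marked. Let $q$ be an unmarked point inside the triangle.

Let $R_i$ be the open convex cone bounded by the rays $qp_{i+1}$ and $qp_{i+2}$. A point of $P\cap R_i$ is either one of the $c_i$ points beyond $p_{i+1}p_{i+2}$, or lies inside the triangle $qp_{i+1}p_{i+2}$. In the latter case it precedes $q$ in the $i$th order. Hence
$$|P\cap R_i|\le c_i+(2k-3-c_i)=2k-3 .$$
The three cones together contain $3k-5$ points, so one of them contains at least $k-1$. This gives (2).

Only rank selection and scans are needed, not the full angular orders, so the time is linear. ∎

The new step is to delete the separator and apply induction to both of its sides *together*. The resulting matching is too large to fit on one side. This resembles the usual inductive proof that the Ramsey number of a $k$-edge matching is $3k-1$, a case of the Cockayne–Lorimer theorem [5].

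**Lower bound.** It suffices to show that any $3k-1$ points have a connected matching of size $k$, since $k=\lceil (n-1)/3\rceil$ satisfies $3k-1\le n$. We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and apply Lemma 4.

In case (1), match $k-1$ points on one side of the line to $k-1$ points on the other. All these segments cross the segment joining the two extreme points. Adding that segment gives a connected matching of size $k$.

In case (2), let $R$ be the cone and put $P'=P\setminus\{p,q,p'\}$. Then $|P'|=3(k-1)-1$, so $P'$ has a connected matching $M$ of size $k-1$.

At most $2k-3$ points of $P'$ lie in $R$, and at most $(3k-4)-(k-1)=2k-3$ lie outside $R$. Since $M$ has $2k-2$ endpoints, it has one in $R$ and one outside $R$. The union of $M$ is a connected subset of $\operatorname{conv}P$, so it meets $\partial R\cap\operatorname{conv}P$. As $p$ and $p'$ are extreme, this set is the union of the segments $qp$ and $qp'$.

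One of these two segments therefore meets $M$, and it shares no endpoint with $M$. Adding it gives a connected matching of size $k$.

**Running time.** Sort the points once by $x$-coordinate. At each of the $O(n)$ levels of the recursion, linear time suffices to compute the convex hull, apply Lemma 4, and test $qp$ and $qp'$ against $M$.

**Upper bound.** This is proved in [2]; here is a short alternative construction. With $k=\lceil(n-1)/3\rceil$ we have $n\le 3k+1$, so it suffices to give $3k+1$ points with no connected matching of size $k+1$.

Take a set $A$ of $2k+1$ points on the arc $y=-x^2$, $|x|\le1$. Add a set $B$ of $k$ points in $(-1,1)\times(3,\infty)$, keeping general position. Every point of $B$ lies strictly above every tangent to the arc. Thus a segment with an endpoint in $B$ can meet $\operatorname{conv}A$ only at its other endpoint. In a connected matching, either all segments have both ends in $A$, or all have an end in $B$. Either way there are at most $k$ segments. ∎

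## 3. Proof of Theorem 2

**Lemma 5.** Suppose that segments $ab$ and $cd$ cross, where $a,b,c,d\in P$ are distinct and non-extreme. Then there is an extreme point $u$ such that one of $ua,ub$ crosses $cd$, or one of $uc,ud$ crosses $ab$.

*Proof.* Choose affine coordinates with
$$a=(\alpha,0),\quad b=(-\beta,0),\quad c=(0,\gamma),\quad d=(0,-\delta),\qquad \alpha,\beta,\gamma,\delta>0 .$$
No extreme point lies on an axis, and each of the four open coordinate halfplanes contains an extreme point. So two opposite open quadrants contain extreme points. By symmetry, let these be the first and the third.

Suppose the lemma fails, and let $u=(x,y)$ be an extreme point in the first quadrant. The segment $ub$ meets the vertical axis at height $\beta y/(x+\beta)$. This must exceed $\gamma$, so $\beta y>\gamma x$. Likewise, since $ud$ misses $ab$, we have $\delta x>\alpha y$. Multiplying gives $\beta\delta>\alpha\gamma$. The same argument in the third quadrant gives $\alpha\gamma>\beta\delta$, a contradiction. ∎

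To prove Theorem 2, let $k=\lfloor n/3\rfloor$. We may assume that $k\ge3$ and, after discarding points, that $n=3k$. Compute a *centerpoint* $o$, that is, a point such that every closed halfplane containing $o$ contains at least $k$ points of $P$. This takes linear time [8].

**Case 1: $o\in P$.** We use the argument of [2, Section 5.1]. Let $u\ne o$ be extreme. List the points on the two sides of the line $ou$ as $x_1,x_2,\dots$ and $y_1,y_2,\dots$, by increasing angle from the ray $ou$. Each list has at least $k-2$ points.

Let $i,j\ge1$ and $i+j=k-1$. Then $\angle x_iou+\angle uoy_j<\pi$. Otherwise, some closed halfplane with $o$ on its boundary would contain at most $(i-1)+(j-1)+2=k-1$ points. So $x_iy_j$ crosses the ray $ou$, and hence the segment $ou$. These $k-2$ segments together with $ou$ form the required matching.

**Case 2: $o\notin P$.** We use Birch's partition [4]. Sort the points cyclically around $o$ as $p_1,\dots,p_{3k}$, breaking ties arbitrarily. For $1\le i\le k$, let $T_i$ be the closed triangle $p_ip_{i+k}p_{i+2k}$.

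Each $T_i$ contains $o$. Otherwise, an open halfplane with $o$ on its boundary would contain $T_i$, and hence at least $2k+1$ points, leaving at most $k-1$ in its complement.

Compute a vertex $z$ of $\bigcap_iT_i$ by halfplane intersection. Either $z\in P$, or $z$ is the crossing point of sides $ab$ and $cd$ of two different triangles. Define a connected matching $S$ as follows.

- If $z\in P$, take one segment from $z$ to an extreme point other than $z$.
- If $z$ is a crossing and one of $a,b,c,d$ is extreme, take $ab$ and $cd$.
- Otherwise, take the two crossing segments given by Lemma 5.

In each case the union of $S$ contains $z$ and an extreme point $u$, and $S$ uses vertices of at most $|S|+1$ triangles. Each remaining triangle contains $z$ but not $u$, so one of its sides meets $S$. Add one such side from each remaining triangle. The result is a connected matching of size at least
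$$|S|+k-(|S|+1)=k-1 .$$
All steps take $O(n\log n)$ time. ∎

## 4. The upper bounds in Theorem 3

For $c\ge4$, use $g(n,c)\le f(n)$. For $c\le3$, let $n_0,n_1,n_2$ be the class sizes, with $n_2=0$ if $c=2$. We blow up a plane drawing of the octahedron.

Let $e_0,e_1,e_2$ be unit vectors with sum zero, and put $a_i=3e_i$ and $b_i=-e_i$. Writing $\{i,j,l\}=\{0,1,2\}$, consider the four triangles
$$T=b_0b_1b_2,\qquad T_i=b_ia_ja_l\quad(i=0,1,2).$$
Any two of the six points with different indices are vertices of exactly one common triangle. Any two triangles share exactly one vertex $v$. Moreover, a line $\ell_v$ through $v$ strictly separates the other two vertices of one triangle from those of the other:

- For $T$ and $T_i$, we have $v=b_i$ and take the line $\langle x,e_i\rangle=-1$. Indeed, $\langle b_j,e_i\rangle=1/2$ and $\langle a_j,e_i\rangle=-3/2$ for $j\ne i$.
- For $T_j$ and $T_l$, we have $v=a_i$ and take the line $\mathbb Re_i$. It separates $a_l$ and $b_j=e_i+e_l$ from $a_j$ and $b_l=e_i+e_j$.

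Place $\lceil n_i/2\rceil$ points of color $i$ on $\ell_{a_i}$ near $a_i$, and $\lfloor n_i/2\rfloor$ on $\ell_{b_i}$ near $b_i$. Make these clusters small enough that all the strict separations persist.

Each polychromatic segment now belongs to one of the four triangles. Consider two such segments that belong to different triangles and have no common endpoint. Their relative interiors lie on opposite sides of some $\ell_v$, so the segments are disjoint. They stay disjoint under a small perturbation into general position.

A connected polychromatic matching therefore uses only the three clusters of one triangle. These contain at most $n/2+1$ points, so its size is at most $\lfloor (n+2)/4\rfloor=\lceil (n-1)/4\rceil$. ∎

## 5. A lemma on multipartite graphs

In Section 6 we label segments so that each point sees at most two labels. Such labelings are called *local 2-colorings* [7]. Sorting vertices by the pair of labels they see is a standard approach; compare [6, 9]. We need the following weighted statement.

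A *system* is a set $V$ of $N$ vertices partitioned into classes. Two vertices form an *edge* if they lie in different classes. Each vertex $v$ has a *list* $L(v)$ of exactly two labels. It also has weights $y_i(v)\in\{0,\frac12,1\}$, with $y_i(v)=0$ for $i\notin L(v)$. Label $i$ *covers* an edge $uv$ if
$$i\in L(u)\cap L(v)\quad\text{and}\quad y_i(u)+y_i(v)\ge1 .$$
We require every edge to be covered by some label, and we put
$$Y=\max_i\sum_{v\in V}y_i(v).$$
We abbreviate the list $\{1,2\}$ to $12$, and so on.

**Lemma 6.** In every system:

- (a) if there are exactly two classes, of equal size, then $Y\ge N/4$;
- (b) if there are exactly three classes, of equal size, then $Y\ge N/4$;
- (c) if $3\mid N$ and every class has fewer than $N/3$ vertices, then $Y\ge N/3$.

We first prove three claims.

**Claim A.** If some label lies in every list, then all lists can be made equal without increasing $Y$.

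*Proof.* Call the common label 1. An edge is not covered by 1 exactly when one end has $y_1=0$ and the other has $y_1\le\frac12$. The two ends of such an edge must have the same list.

Let $uv$ and $u'v'$ be two such edges, with $y_1(u)=0$. The vertex $u$ is adjacent to at least one of $u',v'$, and that edge is not covered by 1 either. Hence the ends of all edges not covered by 1 have the same list, say $12$. Give every vertex this list, and set the weights of all other labels to zero. ∎

**Claim B.** Suppose every class has at most $N/3$ vertices. Let $H$ be a union of classes with $|H|\ge N/3$, all of whose vertices have the same list. Then $Y\ge N/3$.

*Proof.* Let the list be $12$, and put $w=y_1+y_2$.

First suppose $w(v)=0$ for some $v$. If $L(v)=12$, then $w\ge1$ on the at least $2N/3$ neighbors of $v$, so $2Y\ge 2N/3$. Otherwise $v\notin H$, so $v$ is adjacent to all of $H$. It shares exactly one label with $H$, and this label has weight 1 throughout $H$. So $Y\ge N/3$.

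We may thus assume $w\ge\frac12$ everywhere. If $w\ge1$ on $H$, then $2Y\ge (N+|H|)/2\ge2N/3$. So assume, by symmetry, that some $u\in H$ has $(y_1,y_2)=(\frac12,0)$.

If no vertex has $(y_1,y_2)=(0,\frac12)$, then $2y_1+y_2\ge1$ everywhere, so $3Y\ge N$. Otherwise let $v$ be such a vertex. No label could cover $uv$, so $v$ lies in the class of $u$, and $L(v)=12$. A vertex outside this class with $w=\frac12$ would have an uncovered edge to $u$ or to $v$. So $w\ge1$ on at least $2N/3$ vertices, and again $2Y\ge2N/3$. ∎

**Claim C.** Suppose $N=3k$, every class has at most $k$ vertices, and there are at most three labels. Then $Y\ge k$.

*Proof.* Use induction on $k$, the case $k=0$ being trivial. If one of the lists $12,13,23$ does not occur, Claims A and B finish the proof. So assume that all three occur and that Claim B does not apply.

Form a bipartite graph between the three lists and the classes, joining each list to the classes in which it occurs. Call a class *tight* if it has $k$ vertices. We check Hall's condition twice.

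- *For the lists.* Each list has a neighbor. Two lists cannot be confined to one class, since Claim B would apply to the union of the other classes. Finally, there are at least three nonempty classes.
- *For the tight classes.* Each has at least two neighbors, since otherwise Claim B applies to it. If there are three tight classes, they make up $V$ and so contain all three lists.

The Mendelsohn–Dulmage theorem [10] says that if a set on one side of a bipartite graph and a set on the other can each be saturated by a matching, then one matching saturates both. We thus obtain three vertices with three different lists, in three different classes, that meet every tight class.

Each label is the only common label of two of these vertices, so it has total weight at least 1 on the triple. Deleting the triple leaves $3(k-1)$ vertices, with at most $k-1$ in each class. Induction gives $Y\ge (k-1)+1$. ∎

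*Proof of Lemma 6.* We first show that we may assume either that there are at most three labels, or that the following holds.

> $(*)$ The labels are $1,2,3,4$. The lists $12,34$ occur in a class $V_1$, and the lists $13,24$ occur in another class $V_2$. Every list outside $V_1\cup V_2$ is $14$ or $23$.

If the lists pairwise intersect, then they use only three labels or have a common label. In the latter case apply Claim A.

Otherwise two disjoint lists, say $12$ and $34$, occur, necessarily in one class $V_1$. Every list outside $V_1$ is then one of $13,14,23,24$.

Suppose the lists occurring outside $V_1$ pairwise intersect. Then they are contained in a set of three labels. Every edge has an end outside $V_1$, so no other label covers an edge. Discard the other labels, and refill the lists from these three labels, with weight zero.

In the remaining case, after renaming, $13$ and $24$ occur outside $V_1$, necessarily in one class $V_2$. Lists in different classes intersect, so $(*)$ follows.

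**(a)** There are at most four labels. For each label, choose a class in which it has no more weights equal to $\frac12$ than in the other class. Round these weights up in the chosen class and down in the other. All edges stay covered, and $Y$ does not increase.

If some vertex now has both weights zero, its two labels have total weight at least $N/2$ on the opposite class, so $2Y\ge N/2$. Otherwise every vertex has total weight at least 1, so $4Y\ge N$.

**(b)** Put $k=N/3$. By Claim C we may assume $(*)$. By Claim B we may assume that both $14$ and $23$ occur in the third class. The three classes then contain exactly the lists
$$\{12,34\},\qquad\{13,24\},\qquad\{14,23\}.$$
This splits $V$ into six groups. Let $X$ be a largest group, so that $|X|\ge k/2$.

Each of the $2k$ vertices outside the class of $X$ has exactly one of the two labels of $X$. So one of these labels, say $i$, is held by groups $X',X''$ in the other two classes with $|X'|+|X''|\ge k$. All edges between $X$, $X'$ and $X''$ must be covered by $i$.

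If $y_i\ge\frac12$ on all three groups, then $Y\ge 3k/4=N/4$. Otherwise $y_i$ vanishes at a vertex of one group, and so equals 1 on the other two. Since $X$ is largest, this gives $Y\ge|X'|+|X''|\ge k$.

**(c)** By Claim C we may assume $(*)$. The set $H=V\setminus(V_1\cup V_2)$ has more than $N/3$ vertices. It therefore contains at least two classes and induces a connected graph. The lists $14$ and $23$ are disjoint, so only one of them occurs in $H$. Apply Claim B. ∎

## 6. The lower bounds in Theorem 3

We use two standard results.

- **Crossing lemma** (Ajtai–Chvátal–Newborn–Szemerédi and Leighton; see [3]). A straight-line drawing of a graph with $v$ vertices and $m\ge4v$ edges has at least $m^3/(64v^2)$ crossing pairs of edges. In particular, some edge crosses at least $m^2/(32v^2)$ others.
- **Tutte–Berge formula** (see [10]). Every graph $G$ has a vertex set $U$ such that its matching number equals $|U|+\sum_K\lfloor |K|/2\rfloor$, where $K$ ranges over the components of $G-U$.

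By the choice of $C$, we may assume that $n$ is large. All implicit constants below are absolute.

While there are more than eight color classes, merge the two smallest; their union has at most $2n/9$ points. So there are at most eight classes, and if $c\ge4$, each has at most $\lceil n/4\rceil$ points. In this section an *edge* is a segment joining points of different classes. Every edge is polychromatic in the original coloring. Let $\mu$ be the maximum size of a connected matching of edges.

### Step 1. A small matching that meets most edges

Start with the empty matching $S$. At any time, let $D$ be the set of edges disjoint from every segment of $S$. While some edge of $D$ crosses at least $n$ others in $D$, add to $S$ an edge of $D$ that crosses the most.

Let $m_j$ be the size of $D$ after $j$ steps. If $m_j\ge4n$, the crossing lemma gives
$$m_{j+1}\le m_j-\frac{m_j^2}{32n^2}.$$
Hence either $m_{j+1}=0$ or $1/m_{j+1}\ge 1/m_j+1/(32n^2)$. So after $\lceil\sqrt n\rceil$ steps we have $|D|\le32n^{3/2}$. Every step removes at least $n$ edges from $D$, so the process stops with $|S|=O(\sqrt n)$.

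At this point,
$$\text{every }X\subseteq P\text{ spans at most }6\sqrt n\,|X|\text{ edges of }D. \tag{1}$$
Indeed, if $X$ spanned more, the crossing lemma would give an edge of $D$ crossing more than $36n/32$ others in $D$.

Next, while it is possible to add one or two edges to $S$ so that it remains a matching and its union has fewer components, do so. This at most triples $|S|$. It can only shrink $D$, so (1) still holds.

### Step 2. Labels

Let $S_1,\dots,S_h$ be the components of $S$, so that $h=O(\sqrt n)$. Call a point of $P$ *free* if it is not an endpoint of $S$.

An edge between free points that is not in $D$ crosses some $S_i$. It crosses only one, since otherwise it could have been added to $S$. Give it the *label* $i$. Edges with different labels do not cross, since otherwise both could have been added. Any matching of edges with label $i$ becomes connected when $S_i$ is added, so it has size at most $\mu$.

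A point *sees* the labels of its incident edges. We claim that the number $q$ of free points seeing three or more labels is at most $2h$.

Draw $S$ and all labeled edges, and put a new vertex at each crossing point. This gives a plane graph. For each $i$, the vertices other than free points that lie on $S_i$ or on an edge with label $i$ induce a connected subgraph. These $h$ subgraphs are disjoint. Contracting them shows that the bipartite graph joining each free point to the labels it sees is planar. A simple planar bipartite graph has at most twice as many edges as vertices. Hence $3q\le2(q+h)$, which proves the claim.

Delete these $q$ points and the endpoints of $S$. The remaining set $W$ has $n-O(\sqrt n)$ points, each seeing at most two labels. From now on we consider only edges within $W$.

### Step 3. Reducing to 16 labels

The *support* of a label is the set of points that see it. While two labels have supports of size at most $n/8$, identify them. The sizes of the supports sum to at most $2n$, so at most 16 labels remain. We take their names from $\{1,\dots,16\}$.

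A label created by an identification has support of size at most $n/4$. Therefore the graph $G_i$ formed by the edges with label $i$ has matching number at most
$$\mu'=\max\{\mu,\;n/8\}.$$

### Step 4. Weights

Apply the Tutte–Berge formula to $G_i$, with its support as vertex set, to obtain a set $U_i$. Put $y_i=1$ on $U_i$. Put $y_i=\frac12$ on the components of $G_i-U_i$ with more than $\sqrt n$ vertices, and $y_i=0$ elsewhere. There are at most $\sqrt n$ such components, so
$$\sum_{v\in W}y_i(v)\le\mu'+\tfrac12\sqrt n. \tag{2}$$

For each $v\in W$, choose a list $L(v)\subseteq\{1,\dots,16\}$ of two labels containing those that $v$ sees. Use the word "covers" as in Section 5.

An edge of $G_i$ that is not covered by $i$ lies in a component of $G_i-U_i$ with at most $\sqrt n$ vertices. Each point is therefore incident with at most $2\sqrt n$ uncovered labeled edges. The unlabeled edges belong to $D$, so by (1),
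$$\text{every }X\subseteq W\text{ spans at most }7\sqrt n\,|X|\text{ uncovered edges.} \tag{3}$$

### Step 5. Removing the uncovered edges

The *state* of a point consists of its class, its list and its two weights. There are at most $8\cdot\binom{16}{2}\cdot 9$ states. Whether an edge is covered depends only on the states of its ends.

Put $t=\lfloor14\sqrt n\rfloor+1$, and delete all points whose state occurs fewer than $t$ times. This deletes $O(\sqrt n)$ points.

Take two surviving states in different classes, and choose $t$ points of each. There are $t^2>7\sqrt n\cdot 2t$ edges between them, so by (3) one is covered. Hence all edges between these two states are covered. The surviving points thus form a system in the sense of Section 5.

If $c\in\{2,3\}$, delete $O(\sqrt n)$ further points to make the classes equal in size. If $c\ge4$, delete at most two points to make their number divisible by 3. In both cases $N=n-O(\sqrt n)$ points remain. When $c\ge4$, every class has at most $\lceil n/4\rceil<N/3$ points.

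Let $\alpha=1/4$ for $c\in\{2,3\}$ and $\alpha=1/3$ for $c\ge4$. Lemma 6 and (2) give
$$\max\{\mu,\;n/8\}\ge\alpha N-\tfrac12\sqrt n=\alpha n-O(\sqrt n).$$
For large $n$ the right-hand side exceeds $n/8$. Hence $\mu\ge\alpha n-O(\sqrt n)$, which completes the proof of Theorem 3. ∎

## 7. Open questions

Can a connected matching of size $\lceil(n-1)/3\rceil$ always be found in $O(n\log n)$ time? Can the error term in Theorem 3 be reduced to $O(1)$?
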